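# Minsker's conjecture and the minimax regret of smooth contextual bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the minimax rate of nonparametric active learning for every Hölder exponent $\beta>1$, dimension $d$ and margin exponent $0<\alpha\le d$. The rate conjectured by Minsker is correct exactly when $\alpha\ge1$. Over the same range we determine the minimax regret of two-armed smooth contextual bandits, without assuming that the decision regions are regular. Both results come from localizing the margin analysis that Goldenshluger and Zeevi gave for Woodroofe's one-armed bandit.

## 1. Problems and results

### 1.1 Setting

Fix $d\ge1$, $\beta>1$ and $0<\alpha\le d$, and put $\ell=\lceil\beta\rceil-1$. Let $\mu$ be a probability measure on $[0,1]^d$ and let $f:[0,1]^d\to[-1,1]$. Balls $B(x,t)$ are closed and taken in the sup norm. We use the following conditions.

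- **(H)** The derivatives of $f$ up to order $\ell$ are bounded by $L$, and those of order $\ell$ are $(\beta-\ell)$-Hölder with constant $L$.
- **(M)** $\mu(0<|f|\le t)\le C_*t^\alpha$ for all $t>0$.
- **(N)** $\mu(f=0)=0$.
- **(D1)** $\mu(B(x,t))\ge c_0t^d$ for $x\in\operatorname{supp}\mu$ and $0<t\le1$.
- **(D2)** $\mu$ has a density bounded by $1/c_0$.

The strong density assumptions of [2, 13] imply (D1) and (D2). That of [12] is a lower bound only, and implies (D1).

**Active learning.** Labels $Y\in\{\pm1\}$ satisfy $E[Y\mid X]=f(X)$. As in [13], the learner knows $\mu$. It adaptively requests at most $n$ labels and outputs a classifier $\hat g$. Its excess risk is $E\int|f|\,1\{\hat g\ne\operatorname{sign}f\}\,d\mu$.

**Contextual bandits.** In each of $T$ rounds, a context $X_t$ is drawn independently from an unknown $\mu$. The learner pulls an arm $A_t\in\{\pm1\}$ and observes a reward $Y_t\in[0,1]$ with mean $\eta_{A_t}(X_t)$. With $f=\eta_{+1}-\eta_{-1}$, the regret is $E\sum_t|f(X_t)|\,1\{A_t\ne\operatorname{sign}f(X_t)\}$.

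### 1.2 Previous results

For active learning, Minsker [13] proved the lower bound $n^{-\beta(1+\alpha)/(2\beta+d-\alpha\beta)}$ when $\alpha\beta\le d$. It is tight up to logarithms for $\beta\le1$. For $\beta>1$ he conjectured, as recorded in [12], that the minimax rate is
$$n^{-\beta(1+\alpha)/(2\beta+d-\alpha)}.\tag{1}$$
Locatelli, Carpentier and Kpotufe [12] attained (1) up to logarithms and proved a matching lower bound for $\alpha=1$. They explicitly left the other values of $\alpha$ open. Condition (N) is part of this problem: without it, active learning need not improve on passive learning [10].

For bandits with $\beta\le1$, see Rigollet and Zeevi [15] and Perchet and Rigollet [14]. For $\beta>1$, Hu, Kallus and Mao [9] obtained, up to logarithms, the rate
$$T^{(\beta+d-\alpha\beta)_+/(2\beta+d)}.\tag{2}$$
They assume that each decision region $\{\pm f\ge0\}$ fills a fixed fraction of every small ball centred in it. The adaptive results of [8] for $\beta>1$ build on their policy.

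Without that assumption, the best upper bounds I know discard either the higher smoothness or the margin. The first choice gives $T^{(1+d-\alpha)/(2+d)}$ [14], and the second gives $T^{(\beta+d)/(2\beta+d)}$ [16].

### 1.3 New results

For $a>0$ define
$$\kappa(a)=a\min\{\beta,\lceil1/a\rceil\}.$$
Call $\alpha$ *intermediate* if $\alpha<1<\kappa(\alpha)$. Equivalently, $1/\beta<\alpha<1$ and $1/\alpha$ is not an integer. In that case put $\bar\alpha=1/\lfloor1/\alpha\rfloor$, so that $\kappa(\bar\alpha)=1$. Let
$$\mathcal A=\begin{cases}\{\alpha\}&\text{if $\alpha$ is not intermediate},\\ \{\alpha,\bar\alpha\}&\text{if $\alpha$ is intermediate and } d\ge2,\\ \{\bar\alpha\}&\text{if $\alpha$ is intermediate and } d=1.\end{cases}$$
Every $a\in\mathcal A$ satisfies $a\ge\alpha$ and $\kappa(a)\le d$, since $\kappa(\alpha)<2$ when $\alpha<1$.

In the theorems, $c_0$ is a sufficiently small constant and $C_*$ a sufficiently large one. Only the lower bounds need this. Lower bounds hold up to constants, and upper bounds hold up to a power of $\log n$ or $\log T$.

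**Theorem 1.** Under (H), (M), (N), (D1) and (D2), the minimax excess risk of active learning is $n^{-r}$, where
$$r=\min_{a\in\mathcal A}\frac{\beta(1+a)}{2\beta+d-\kappa(a)}.$$

**Theorem 2.** Under (H), (M), (N) and (D1), the minimax excess risk is $n^{-r^\circ}$, where
$$r^\circ=\frac{\beta(1+\alpha)}{2\beta+d-\kappa^\circ},\qquad\kappa^\circ=\min\{\alpha\beta,\max(1,\alpha)\}.$$

Thus, in both formulations, **conjecture (1) is true for $1\le\alpha\le d$ and false for every $0<\alpha<1$.**

**Theorem 3.** Under (H), (M), (D1) and (D2), the minimax regret is $T^\rho$, where
$$\rho=\max_{a\in\mathcal A}\frac{\beta+d-\kappa(a)}{(2+a)\beta+d-\kappa(a)}.$$

If $\alpha\beta\le1$, this equals (2), so the regularity assumption of [9] can be dropped at no polynomial cost. If $d\ge2$ and $\beta>\lceil1/\alpha\rceil$, the regret is polynomially larger than (2). For $d=\alpha=1$ it is $T^{1/3}$, however large $\beta$ is.

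For example, take $\beta=3$, $d=2$ and $\alpha=1/2$.

| Exponent | Previously known range | True value |
|---|---|---|
| Active learning, $r$ | $[3/5,\ 9/13]$ | $9/14$ |
| Regret, $\rho$ | $[7/16,\ 5/8]$ | $8/17$ |

**Scope.** The algorithms need $\beta$ and $L$, but not $\alpha$, $C_*$ or $c_0$. Logarithmic factors are not optimized.

The lower bounds of Theorems 1 and 3 hold with $\mu$ uniform when $\alpha\le1$ and either $\beta\le\lceil1/\alpha\rceil$ or $1/\alpha$ is an integer. In other cases they may use a smaller support, and I do not claim tightness for uniform $\mu$.

The range $\alpha>d$ is degenerate. There, Case 1 in the proof of Proposition 3 shows that $|f|$ takes no values in a fixed interval $(0,c)$ on the support.

### 1.4 Method

Goldenshluger and Zeevi [7] study a bandit with gap $f(x)=x-\theta$. Their key idea is that the covariate mass near the decision boundary governs the difficulty of sequential sampling. Their upper bounds peel that mass dyadically and use a self-normalized martingale inequality. Their lower bound moves the boundary across a layer that saturates the margin condition, and bounds the information by the number of pulls of the unknown arm.

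We run such a problem in every cell of a dyadic grid. This requires knowing both how many cells contain near-ties and how much mass those near-ties carry. The main new step, Proposition 3, finds the trade-off between these two quantities.

Throughout, $c$ and $C$ are positive constants depending only on the fixed parameters. Put
$$s(a)=2+\frac{d-\kappa(a)}\beta,\qquad\mathcal T=\operatorname{conv}\{(a,s(a)):a\in\mathcal A\}.$$
By linearity,
$$rs\le1+a\quad\text{and}\quad s-1\le\rho(s+a)\qquad\text{for all }(a,s)\in\mathcal T.\tag{3}$$
In the setting of Theorem 2, we instead let $\mathcal T$ be the single point $(\alpha,\,2+(d-\kappa^\circ)/\beta)$. The first inequality in (3) then holds with $r^\circ$ in place of $r$.

## 2. The geometry of near-ties

Lemma 2 below is a finite-smoothness relative of Vitushkin's covering bound for polynomials (see [17]) and of nodal set estimates such as [4]. We prove the form we need.

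**Lemma 1.** Let $u$ be $C^q$ on an interval, where $q\ge1$ and $0<c_1\le|u^{(q)}|\le c_2$. Then $\{|u|\le\lambda|u'|\}$ has length at most $C(q,c_1,c_2)\lambda$.

*Proof.* Let $I$ be a subinterval of length $\tau$. A $q$-th finite difference gives $2^q\max_I|u|\ge c_1(\tau/q)^q$. Apply Markov's polynomial inequality to a Taylor polynomial of $u$ of degree $q-1$ on $I$. This gives
$$\max_I|u'|\le C\tau^{-1}\max_I|u|+C\tau^{q-1}\le C\tau^{-1}\max_I|u|.$$
By Rolle's theorem, the zeros of $u$ and $u'$ cut the domain into at most $2q$ intervals, and $|u|$ is monotone on each.

Let $y$ be interior to one of them, at distance $\tau$ from the end where $|u|$ is least. Then $u(y)\ne0$ and $|u'(y)|\le C|u(y)|/\tau$. So $|u(y)|\le\lambda|u'(y)|$ forces $\tau\le C\lambda$. ∎

**Lemma 2.** For each $k\ge1$ there are $\eta,C>0$, depending only on $d$ and $k$, with the following property. Let $R\ni0$ be a box with sides in $[1,3]$, and let $P$ be a polynomial of degree at most $k$ with $\max_R|P|=1$. Suppose $g\in C^k(R)$ satisfies $|\partial^\nu(g-P)|\le\eta$ for all $|\nu|\le k$. Then, for $0<\lambda\le1$, the set $\{|g|\le\lambda^k\}$ can be covered by $C\lambda^{1-d}$ balls of radius $\lambda$.

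*Proof.* **Step 1: some derivative is bounded below.** Write $P=\sum_lP_l$ in homogeneous parts, and let $\|\cdot\|$ denote the largest absolute coefficient. For a large constant $A$, choose $i$ to maximize $A^i\|P_i\|$. Then $\|P_i\|\ge cA^{-k}$, and $\|P_l\|\le\|P_i\|/A$ for $l>i$.

Choose a unit vector $v_0$ with $|P_i(v_0)|\ge c\|P_i\|$. For small $\vartheta=\vartheta(d,k)$, the same bound holds with $c/2$ on the grid $\mathcal V=v_0+\vartheta\{0,\dots,k\}^d$. We have
$$\partial_v^iP=i!\,P_i(v)+\sum_{l>i}\partial_v^iP_l.$$
Taking $A$ large and then $\eta$ small yields
$$c\le|\partial_v^ig|\le C\quad\text{on }R,\text{ for all }v\in\mathcal V.\tag{4}$$
If $i=0$, the set in the lemma is empty unless $\lambda\ge c$, and we are done. Assume $i\ge1$.

**Step 2: reduction to lines.** Put $D_j(x)=\max_{|\nu|=j}|\partial^\nu g(x)|$. A polynomial of degree at most $k$ is determined by its values on $\mathcal V$. Applying this to $v\mapsto\partial_v^jg(x)$ gives $D_j\asymp\max_{v\in\mathcal V}|\partial_v^jg|$.

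Let $|g(x)|\le\lambda^k$. Choose $j\in\{1,\dots,i\}$ to maximize $\lambda^jD_j(x)$, and call the maximum $m$. By (4), $m\ge c\lambda^i\ge c|g(x)|$. Since $D_i\le C$ on $R$, Taylor's theorem gives
$$\lambda^lD_l\le Cm\quad\text{on }B(x,\lambda)\cap R,\qquad0\le l\le i.\tag{5}$$
Choose $v\in\mathcal V$ with $\lambda^j|\partial_v^jg(x)|\ge cm$. This inequality persists, with a smaller constant, on $B(x,c'\lambda)\cap R$ for some constant $c'\le1/3$. For $j<i$ this follows from (5) with $l=j+1$, and for $j=i$ it follows from (4). Using (5) with $l=j-1$, we obtain
$$B(x,c'\lambda)\cap R\subset W_{v,j}:=\{|\partial_v^{j-1}g|\le C\lambda|\partial_v^jg|\}.$$

**Step 3: counting.** On each line parallel to $v$, apply Lemma 1 to $\partial_v^{j-1}g$ with $q=i-j+1$. Its hypothesis is (4). By Fubini's theorem, $W_{v,j}$ has volume at most $C\lambda$.

Take a maximal $\lambda$-separated subset of $\{|g|\le\lambda^k\}$. Its points give disjoint sets $B(x,c'\lambda)\cap R$, each of volume at least $(c'\lambda)^d$, inside $\bigcup_{v,j}W_{v,j}$. Hence it has at most $C\lambda^{1-d}$ points. ∎

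### Two consequences for dyadic cubes

For a closed dyadic cube $Q$ with side $w$ and centre $z$, let $Q^+$ be its concentric triple intersected with $[0,1]^d$. Write $\|f\|_Q=\max_{Q^+}|f|$. For a sufficiently large constant $K\ge2$, the following two facts hold.

**(F1)** Let $\gamma\in\{2,\dots,\ell\}\cup\{\beta\}$ and $k=\lceil\gamma\rceil-1$. If $\|f\|_Q>Kw^\gamma$ and $0<\lambda\le1$, then $Q^+\cap\{|f|\le\lambda^kw^\gamma\}$ is covered by $C\lambda^{1-d}$ balls of radius $\lambda w$.

To see this, let $P$ be the Taylor polynomial of $f$ at $z$ of degree $k$. By (H), $|\partial^\nu(f-P)|\le L_1w^{\gamma-|\nu|}$ on $Q^+$ for $|\nu|\le k$, where $L_1=L_1(d,\beta,L)$. Hence $H:=\max_{Q^+}|P|\ge(K-L_1)w^\gamma$. For large $K$ we have $H\ge w^\gamma$, and Lemma 2 applies to $g(u)=f(z+wu)/H$.

**(F2)** At most $Ct^\alpha w^{-d}$ dyadic cubes of side $w$ meet $\operatorname{supp}\mu$ and satisfy $Kw^\beta<\|f\|_Q\le t$. Under (N), this holds without the lower restriction on $\|f\|_Q$ and without (D2).

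Indeed, (D1) gives $\mu(Q^+)\ge c_0w^d$. Also $\mu(Q^+\cap\{f=0\})=0$. This is immediate under (N), and otherwise follows from (D2) and (F1) with $\gamma=\beta$ and $\lambda\to0$. Each point lies in at most $4^d$ of the sets $Q^+$, so (M) gives the count.

### The decomposition

Let $\mathcal N_h(F)$ be the number of dyadic cubes of side $h$ that meet $F$.

**Proposition 3.** Assume the hypotheses of one of Theorems 1–3. Let $0<\delta\le1$, and choose a dyadic $h$ with $Kh^\beta\le\delta<K(2h)^\beta$. Put
$$S_\delta=\{x\in\operatorname{supp}\mu:\ \delta<|f(x)|\le2\delta\}.$$
Then $S_\delta$ is a union of at most $C\log(2/\delta)$ Borel sets, called *pieces*. Each piece $F$ has a *type* $(a,s)\in\mathcal T$ such that
$$\mu(F)\le C\delta^a,\qquad\mathcal N_h(F)\le C\delta^{2-s}.$$
Under (N), the same holds for the whole set $\{x\in\operatorname{supp}\mu:|f(x)|\le2\delta\}$.

*Proof.* Write $S$ for the set to be decomposed. We always have $\mu(S)\le C\delta^\alpha$. Note also that $\delta^{2-s(a)}\asymp h^{\kappa(a)-d}$. Every cube of side $h$ that meets $S_\delta$ has $\|f\|_Q>Kh^\beta$. So, in both versions, (F2) applies to the cubes of side $h$ that meet $S$.

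**Case 1: $\alpha\ge1$.** Since $f$ is Lipschitz, these cubes have $\|f\|_Q\le Ch$. Thus $\mathcal N_h(S)\le Ch^{\alpha-d}$. Here $\kappa(\alpha)=\kappa^\circ=\alpha$, so one piece suffices.

**Case 2: $\alpha<1$.** Put $\gamma=\min\{\beta,\lceil1/\alpha\rceil\}$, $k=\lceil\gamma\rceil-1$ and $\kappa=\alpha\gamma=\kappa(\alpha)$.

Call a dyadic cube of side $w$ *flat* if $\|f\|_Q\le Kw^\gamma$. The unit cube is flat. As in a Calderón–Zygmund decomposition, a *stopping cube* is a nonflat cube all of whose ancestors are flat.

Let $F_0$ be the part of $S$ in flat cubes of side $h$. For dyadic $w\in[h,1)$, let $F_w$ be the part of $S$ in stopping cubes of side $w$. These sets cover $S$. By (F2),
$$\mathcal N_h(F_0)\le Ch^{\kappa-d}.\tag{6}$$

A stopping cube satisfies $Kw^\gamma<\|f\|_Q\le K(2w)^\gamma$. By (F2), at most $Cw^{\kappa-d}$ stopping cubes of side $w$ meet the support. We apply (F1) to each of them twice.

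First, $2\delta\le Ch^\beta\le C(h/w)^kw^\gamma$. Taking $\lambda=Ch/w$ shows that $S\cap Q$ meets at most $C(w/h)^{d-1}$ cubes of side $h$. Second, taking $\lambda=(2\delta/w^\gamma)^{1/k}$ shows that $S\cap Q$ has volume at most $Cw^d(\delta/w^\gamma)^{1/k}$. Each bound is trivial if its $\lambda$ exceeds $1$. Summing over the stopping cubes gives
$$\mathcal N_h(F_w)\le Cw^{\kappa-1}h^{1-d},\qquad\operatorname{vol}(F_w)\le Cw^\kappa(\delta/w^\gamma)^{1/k}.\tag{7}$$

By (6) and (7), every piece has $\mathcal N_h\le Ch^{\min(\kappa,1)-d}$. Since $\min(\kappa,1)=\kappa^\circ$, this proves the proposition in the setting of Theorem 2. It also proves it whenever $\kappa\le1$.

It remains to treat intermediate $\alpha$ under (D2). Then $k=\lfloor1/\alpha\rfloor=1/\bar\alpha$. Write $w=h^\theta$ with $0<\theta\le1$. Using $\gamma\le\beta$ and $w^\beta\asymp\delta^\theta$, we deduce from (7) that
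$$\mathcal N_h(F_w)\le Ch^{\theta\kappa(\alpha)+(1-\theta)\kappa(\bar\alpha)-d},$$
$$\mu(F_w)\le C\delta^{\bar\alpha}w^{-\gamma(\bar\alpha-\alpha)}\le C\delta^{\theta\alpha+(1-\theta)\bar\alpha}.$$
So $F_w$ has type $\theta(\alpha,s(\alpha))+(1-\theta)(\bar\alpha,s(\bar\alpha))$, and $F_0$ has type $(\alpha,s(\alpha))$. For $d\ge2$ these types lie in $\mathcal T$.

For $d=1$ we have $\kappa>d$. The cube counts then show that $F_w$ is empty unless $w\ge c$, and that $F_0$ is empty unless $h\ge c$. By (6) and (7), every nonempty piece has type $(\bar\alpha,s(\bar\alpha))$. ∎

## 3. Upper bounds

### 3.1 A common routine

A *query* at $x$ returns $Z\in[-2,2]$ with conditional mean $f(x)$. In active learning, $Z$ is the label. In the bandit problem, we pull a uniformly random arm and set $Z=2A_tY_t$. Let $N\ge2$ bound the total number of queries.

The routine combines the layered confidence test of Auer [3], the query rule of Cesa-Bianchi, Gentile and Orabona [5], and local polynomial features, used for bandit optimization in [11].

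The *cells* of level $j\ge1$ are the dyadic cubes of side $2^{-j}$, with each boundary point assigned to one of them. Put $\varepsilon_j=2^{-j\beta}$ for $j\ge0$.

For $x$ in a level-$j$ cell $Q$ with centre $z$, let $\phi(x)\in\mathbb R^D$ list the monomials of degree at most $\ell$ in $2^j(x-z)$. Thus $1\le|\phi(x)|_2^2\le D$. Summing over the queries stored in $Q$, define
$$V_Q=I+\sum_t\phi(X_t)\phi(X_t)^\top,\qquad\hat f_Q(x)=\phi(x)^\top V_Q^{-1}\sum_t\phi(X_t)Z_t,\qquad\omega_Q(x)=\|\phi(x)\|_{V_Q^{-1}}.$$
Let $\Gamma=C_1\sqrt{\log N}\ge1$, where $C_1=C_1(d,\beta,L)$ is large.

**Routine at $x$.** For $j=1,2,\dots$, let $Q$ be the level-$j$ cell containing $x$.

1. If $\omega_Q(x)>\varepsilon_j$, stop and *ask for a level-$j$ query*. If the query is made, it is stored in $Q$ only.
2. Otherwise, if $|\hat f_Q(x)|>\Gamma\varepsilon_j$, stop and return $\operatorname{sign}\hat f_Q(x)$.
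3. Otherwise, go to the next level.

We always have $\omega_Q^2\ge1/(1+DN)$. So the routine stops by the first level $J$ with $\varepsilon_J^2<1/(1+DN)$, and $J\le C\log N$.

**Lemma 4.** Suppose queries are made only when the routine asks for them.

(a) Each level-$j$ cell stores at most $C\varepsilon_j^{-2}\log N$ queries.

(b) There is an event $\mathcal G$, of probability at least $1-N^{-1-d}$, on which the following hold at all times and for all $x$. Any sign returned at $x$ is correct. If the routine asks for a level-$j$ query at $x$, then $|f(x)|\le2\Gamma\varepsilon_{j-1}$.

(c) Let $F$ be a piece of type $(a,s)$ from Proposition 3, with $\delta\le2\Gamma\varepsilon_{j-1}$. Then at most $\Lambda\delta^{-s}$ level-$j$ queries fall in $F$, where $\Lambda=C(\log N)^C$.

*Proof.* (a) Each stored query multiplies $\det V_Q$ by more than $1+\varepsilon_j^2$, and $\det V_Q\le(1+DN)^D$.

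(b) On $Q$, Taylor's theorem gives $f=\theta^\top\phi+e$ with $|\theta|_2\le C$ and $|e|\le C\varepsilon_j$. The noise $\xi_t=Z_t-f(X_t)$ is conditionally $2$-sub-Gaussian.

The self-normalized inequality [1, Theorem 1] (see also [6]) applies to predictable features $\phi(X_t)$. It states that, with probability at least $1-p$, at all times,
$$\Big\|\sum_t\phi(X_t)\xi_t\Big\|_{V_Q^{-1}}^2\le8\log\big(\sqrt{\det V_Q}/p\big).$$
There are at most $N^C$ cells of level at most $J$. A union bound gives an event $\mathcal G$ of the stated probability on which all these quantities are at most $C\log N$.

If $\Phi$ is the design matrix of $Q$, then $\Phi V_Q^{-1}\Phi^\top\preceq I$. Together with (a), this gives
$$\Big\|\sum_t\phi(X_t)e(X_t)\Big\|_{V_Q^{-1}}^2\le\sum_te(X_t)^2\le C\log N.$$
Now
$$\hat f_Q(x)-f(x)=\phi(x)^\top V_Q^{-1}\Big(\sum_t\phi(X_t)(\xi_t+e(X_t))-\theta\Big)-e(x).$$
So on $\mathcal G$, $\omega_Q(x)\le\varepsilon_j$ implies $|\hat f_Q(x)-f(x)|\le\Gamma\varepsilon_j$. Returned signs are therefore correct, and a point that passes level $j-1$ has $|f|\le2\Gamma\varepsilon_{j-1}$. For $j=1$ this last bound is trivial.

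(c) The restriction on $\delta$ gives $h\le C\Gamma2^{-j}$ and $\varepsilon_j^{-2}\le C\Gamma^2\delta^{-2}$. Hence $F$ meets at most $C\Gamma^d\delta^{2-s}$ level-$j$ cells. Apply (a). ∎

### 3.2 The upper bound in Theorem 3

Take $N=T$. In each round, run the routine at $X_t$. Make the query if it asks for one, and otherwise pull the returned arm.

The complement of $\mathcal G$ contributes at most $1$ to the regret, and so do contexts with $|f|\le1/T$. On $\mathcal G$, only queries incur regret.

Cover the remaining contexts by the shells $S_\delta$ with $\delta=2^{-i}$ and $1\le i\le\lceil\log_2T\rceil$. Let $F$ be a piece of $S_\delta$ of type $(a,s)$. On $\mathcal G$, a level-$j$ query in $F$ requires $\delta\le2\Gamma\varepsilon_{j-1}$. By Lemma 4(c), $F$ therefore receives at most $J\Lambda\delta^{-s}$ queries. The expected number of contexts in $F$ is at most $CT\delta^a$. So $F$ contributes at most
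$$2\delta\min\{J\Lambda\delta^{-s},\,CT\delta^a\}\le CJ\Lambda\,\delta\,(\delta^{-s})^{\frac{1+a}{s+a}}(T\delta^a)^{\frac{s-1}{s+a}}=CJ\Lambda\,T^{\frac{s-1}{s+a}}.$$
By (3), this is at most $CJ\Lambda T^\rho$. There are $O(\log^2T)$ pieces in total. ∎

### 3.3 The upper bounds in Theorems 1 and 2

For Theorem 2, read $r^\circ$ for $r$. Take $N=n$ large and put $m=\lfloor n/J\rfloor$. Let $U_j$ be the set of points at which the routine currently asks for a level-$j$ query.

The learner runs stages $j=1,\dots,J$. In stage $j$ it repeatedly draws $X\sim\mu(\cdot\mid U_j)$, queries it and updates $U_j$. The stage ends after $m$ queries, or earlier if $\mu(U_j)=0$. The final classifier is the sign returned by the routine, and is $+1$ where the routine asks for a query.

The set $U_j$ shrinks during stage $j$ and does not change afterwards. Call its final value $U_j^*$. On $\mathcal G$, the excess risk is at most $\sum_j\int_{U_j^*}|f|\,d\mu$.

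Fix $j$ and let $\delta=\min\{1,\Gamma\varepsilon_{j-1}\}$. On $\mathcal G$, we have $U_j\subset\{|f|\le2\delta\}$ at all times. Proposition 3 splits the part of this sublevel set in $\operatorname{supp}\mu$ into $P\le C\log n$ deterministic pieces.

Call a piece *cheap* if $\Lambda\delta^{-s}\le m/(2P)$. By Lemma 4(c), the cheap pieces together receive at most $m/2$ level-$j$ queries. Let $E$ be the union of the other pieces. By (3), each of those has
$$\delta^{1+a}\le\delta^{rs}\le(2P\Lambda/m)^r.$$
Hence $\delta\mu(E)\le C(\log n)^Cn^{-r}$.

Suppose that $\mathcal G$ holds and $\mu(U_j^*)>4\mu(E)$. Then stage $j$ made all $m$ queries, each while $\mu(U_j)>4\mu(E)$, and at least $m/2$ of them fell in $E$.

Let $I_t$ indicate that the $t$-th query of the stage is made while $\mu(U_j)>4\mu(E)$ and falls in $E$. Its conditional mean given the past is at most $1/4$. By the Azuma–Hoeffding inequality, $\Pr(\sum_tI_t\ge m/2)\le e^{-m/8}$.

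Therefore, outside an event of probability $n^{-1-d}+Je^{-m/8}=O(n^{-r})$, every $j$ satisfies
$$\int_{U_j^*}|f|\,d\mu\le8\delta\mu(E)\le C(\log n)^Cn^{-r}.$$
Summing over $j$ completes the proof. ∎

## 4. Lower bounds

### 4.1 Hard families

**Lemma 5.** Let $(a,s)=(a,s(a))$ with $a\in\mathcal A$, or let $(a,s)$ be the single type of Theorem 2. For every small dyadic $h$, with $\varepsilon=h^\beta$, there are a measure $\mu$ and functions
$$f_\sigma=f_0+\sum_{i=1}^M\sigma_i\psi_i,\qquad\sigma\in\{0,1\}^M,$$
with the following properties.

1. Each $(\mu,f_\sigma)$ satisfies (H), (M), (N), (D1) and $|f_\sigma|\le1/4$. It also satisfies (D2), except possibly in the setting of Theorem 2.
2. $f_0\le-c\varepsilon$ and $0\le\psi_i\le C\varepsilon$, and the sets $E_i=\{\psi_i>0\}$ are disjoint.
3. There are sets $G_i\subset E_i$, of a common mass $p$, on which $f_0+\psi_i\ge c\varepsilon$.
4. $M\ge c\varepsilon^{2-s}$ and $Mp\ge c\varepsilon^a$.

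*Proof.* We verify the bound $\mu(|f_\sigma|\le t)\le Ct^a$ for $t\le1$. It implies (M) and (N), because $a\ge\alpha$.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ supported in $(0,1)$ and equal to $1$ on $[1/4,3/4]$, with $\zeta'\ne0$ wherever $0<\zeta<1$. For a cube $Q_i$ of side $h$, let $\chi_i$ be the product of copies of $\zeta$, rescaled to $Q_i$. It equals $1$ on the concentric half-size cube $Q_i'$.

For cubes with disjoint interiors, the order-$l$ derivatives of $\varepsilon\sum_i\sigma_i\chi_i$ are $O(h^{\beta-l})$. So all the functions below have bounded $\beta$-Hölder norm. At the end we multiply them by a small constant to obtain (H) and $|f_\sigma|\le1/4$.

**Construction A: $\kappa:=\kappa(a)=a\beta$.** This adapts the constructions of [2, 13]. Here $a<1$ and $\kappa\le d$. Let $\mu$ be uniform. Put $b=h\lceil h^{\kappa/d-1}\rceil\asymp h^{\kappa/d}$, and tile $[0,b]^d$ by $M\asymp h^{\kappa-d}$ cubes $Q_i$. Set
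$$f_0=-\varepsilon-\sum_{l=1}^d(x_l-b)_+^\beta,\qquad\psi_i=2\varepsilon\chi_i,\qquad G_i=Q_i'.$$
For $t\ge\varepsilon/2$, the set $\{|f_\sigma|\le t\}$ lies in $[0,b+t^{1/\beta}]^d$. Its volume is at most $C(\varepsilon^a+t^{d/\beta})\le Ct^a$.

For $t<\varepsilon/2$, the set lies in $\bigcup_i\{|\chi_i-\frac12|\le t/(2\varepsilon)\}$. The unscaled bump has nonzero gradient wherever its value is in $[1/4,3/4]$. So this union has volume at most $CMh^dt/\varepsilon\le C\varepsilon^{a-1}t\le Ct^a$.

**Construction B: a layer along a hyperplane.** Let $q<\beta$ be a positive integer with $aq\le1$. Write $x=(x_1,y)$, and give $\mu$ the density $aq\,x_1^{aq-1}$. Tile $[0,1]^{d-1}$ by $M=h^{1-d}$ cubes $Q_i$. For $d=1$, take $M=1$ and $\chi_1\equiv1$. Set
$$f_0=-\varepsilon-x_1^q,\qquad\psi_i=3\varepsilon\chi_i(y),\qquad G_i=\{x_1^q\le\varepsilon\}\times Q_i'.$$
The variable $x_1^q$ is independent of $y$ and has the concave distribution function $z^a$. Hence $Mp=2^{1-d}\varepsilon^a$ and $\mu(|f_\sigma|\le t)\le(2t)^a$.

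We use this construction in two cases. If $a=1/q$, then $\kappa(a)=1$ and $\mu$ is uniform. If $q=1$ and $a=\alpha\in(1/\beta,1)$, it gives the family for Theorem 2 in that range. For all other $\alpha$, the type of Theorem 2 is $(\alpha,s(\alpha))$ with $\alpha\in\mathcal A$, so no separate family is needed.

For $q=1$, each column is a copy of the one-armed problem of [7], with its threshold at the edge of the support.

**Construction C: a support that touches a hyperplane on a Cantor set.** The remaining case is $\kappa:=\kappa(a)=aq\in(1,d]$, with $q<\beta$ a positive integer.

Write $h=2^{-j_0}$, and choose $b=2^{-I}$ with $b\le\varepsilon^{1/q}<2b$. Since $q<\beta$, we have $I\ge j_0+2$ for small $h$.

Build nested families $\mathcal C_j$ of dyadic cubes of side $2^{-j}$ in $[0,1]^{d-1}$, starting from the unit cube. Each cube of $\mathcal C_j$ keeps
$$2^{\lfloor(j+1)(d-\kappa)\rfloor-\lfloor j(d-\kappa)\rfloor}\in[1,2^{d-1}]$$
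of its children. There is one exception: between generations $j_0$ and $j_0+2$, each $Q_i\in\mathcal C_{j_0}$ keeps a single child and a single grandchild, the latter inside $Q_i'$.

Then $\#\mathcal C_j\asymp2^{j(d-\kappa)}$, and in particular $M=\#\mathcal C_{j_0}\asymp h^{\kappa-d}$. The union $Y_j$ of the cubes of $\mathcal C_j$ has volume $\asymp2^{-j(\kappa-1)}$. Let $\mu$ be uniform on
$$\Omega=\big([0,b]\times Y_I\big)\ \cup\ \bigcup_{j=0}^{I-2}\big([2^{-j-1},2^{-j}]\times Y_j\big).$$
This set has volume at least $1/2$, so (D2) holds. Summing over the layers gives $\mu(x_1\le u)\le Cu^\kappa$ for $u\ge b$.

To check (D1), let $Q$ be a dyadic cube of side $2^{-l}$ with $\mu(Q)>0$.

- If $l\ge I$, or if $Q$ does not touch $\{x_1=0\}$, then $Q\subset\Omega$.
- Otherwise $Q=[0,2^{-l}]\times Q''$ with $Q''\in\mathcal C_l$. If $l\le I-2$, the upper half of $Q$ lies in $\Omega$. If $l=I-1$, then $Q\cap\Omega$ contains a cube of side $b$.

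In all cases $\mu(Q)\ge2^{-d}\operatorname{vol}(Q)$. This is the dyadic lower bound required in [12, 13], and it implies (D1).

Now set
$$f_0=-\tfrac14b^q-x_1^q,\qquad\psi_i=\tfrac32b^q\chi_i(y),\qquad G_i=[0,b]\times(Y_I\cap Q_i).$$
The $G_i$ have equal mass, and $Mp\asymp b^\kappa\asymp\varepsilon^a$.

On $G_i$ we have $\chi_i=1$. There $f_\sigma\ge b^q/4$ if $\sigma_i=1$, and $f_\sigma\le-b^q/4$ otherwise. On the rest of $\Omega$ we have $x_1\ge2b$, so $f_\sigma\le-x_1^q/4$. Thus $|f_\sigma|\ge\frac14\max(x_1,b)^q$ on $\Omega$, which gives $\mu(|f_\sigma|\le t)\le Ct^{\kappa/q}=Ct^a$. ∎

### 4.2 From hard families to lower bounds

In active learning, let the labels have mean $f_\sigma$, and allow queries anywhere in the cube. In the bandit problem, use Bernoulli rewards with $\eta_{-1}=1/2$ and $\eta_{+1}=1/2+f_\sigma$. In both cases the learner may know $\mu$.

Let $N_i$ count the labels requested in $E_i$, or the pulls of arm $+1$ in $E_i$, respectively. For $\sigma$ with $\sigma_i=0$, let $\sigma^i$ be $\sigma$ with that coordinate set to $1$. The chain rule and Lemma 5 give
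$$\mathrm{KL}(P_\sigma,P_{\sigma^i})\le C\varepsilon^2E_\sigma N_i.$$
The Bretagnolle–Huber inequality states that $\int\min(dP,dP')\ge\frac12e^{-\mathrm{KL}(P,P')}$. Hence every statistic $W\in[0,1]$ satisfies
$$E_\sigma W+E_{\sigma^i}(1-W)\ge\tfrac12\exp(-C\varepsilon^2E_\sigma N_i).\tag{8}$$

**Theorems 1 and 2.** Take $W=\mu(G_i\cap\{\hat g=1\})/p$. The excess risk on $G_i$ is at least $c\varepsilon pW$ under $\sigma$, and at least $c\varepsilon p(1-W)$ under $\sigma^i$.

Since $\sum_iN_i\le n$, the average of $E_\sigma N_i$ over pairs $(i,\sigma)$ with $\sigma_i=0$ is at most $2n/M$. By (8) and Jensen's inequality, the excess risk averaged over $\sigma$ is at least
$$c\varepsilon Mp\,e^{-C\varepsilon^2n/M}\ge c\varepsilon^{1+a}e^{-Cn\varepsilon^s}.$$
Choosing $\varepsilon\asymp n^{-1/s}$ gives $cn^{-(1+a)/s}$. The worst $a\in\mathcal A$ gives Theorem 1, and the single type gives Theorem 2. ∎

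**Theorem 3.** Take
$$W=\frac1{Tp}\sum_{t=1}^T\Pr(X_t\in G_i,\ A_t=+1\mid\text{history before round }t).$$
This is the same function of the history under every $\sigma$. Put $u=E_\sigma N_i$, so that $u\ge Tp\,E_\sigma W$.

The regret incurred in $E_i$ is at least $c\varepsilon u$ under $\sigma$, and at least $c\varepsilon Tp\,E_{\sigma^i}(1-W)$ under $\sigma^i$. By (8), their sum is at least
$$c\varepsilon\Big(\frac u2+\frac{Tp}4e^{-C\varepsilon^2u}\Big)\ge c\varepsilon\min\{\varepsilon^{-2},Tp\}.$$
Summing over $i$ and averaging over $\sigma$, the regret is at least
$$c\min\{\varepsilon^{1-s},\,T\varepsilon^{1+a}\}.$$
Choosing $\varepsilon\asymp T^{-1/(s+a)}$ gives $cT^{(s-1)/(s+a)}$. The worst $a\in\mathcal A$ gives $cT^\rho$. ∎
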